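\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frt}{\mathfrak t}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\para}[1]{\setcounter{equation}{0}\bigskip\noindent(#1)\ }
\newcommand{\sect}[2]{\bigskip\begin{center}$#1^\circ$ {\bf #2}\end{center}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
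\newtheorem*{lem}{Lemma}

\begin{document}
\title{{\bf Loewy lengths of $G_rT$-Verma modules and of Weyl modules}
\footnotetext{\textit{2020 Mathematics Subject Classification.} 20G05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group of rank at least $2$ in characteristic $p>0$, with $r$-th Frobenius kernel $G_r$ and maximal torus $T$. We prove that the Loewy length of the $G_rT$-Verma module of any fixed highest weight other than $-\rho$ grows exponentially with $r$. The largest Loewy length of a Weyl module accordingly grows at least like a power of the highest weight. For large $p$ we find the base of the exponential up to a factor less than $4$, and show that almost all $G_rT$-Verma modules and Weyl modules of $p^r$-restricted highest weight nonetheless have Loewy length asymptotically linear in $r$. For $SL_3$ and large $p$ the base is exactly $2$, and we obtain closed formulas.
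\end{abstract}

Let $G$ be a simply connected simple algebraic group over an algebraically closed field $\Bbbk$ of characteristic $p>0$, and let $T$ be a maximal torus. The Frobenius kernels $G_1\subset G_2\subset\cdots$ together capture the representation theory of $G$. In particular, every Weyl module is a quotient of a $G_rT$-Verma module once $r$ is large enough. To understand Weyl modules of arbitrary highest weight one must therefore let $r$ grow. This paper is about what then happens to the Loewy length.

For $r=1$ and $p$ large the answer is known. Andersen and Kaneda \cite{AK} treated the $p$-regular weights under Lusztig's conjecture, which holds for large $p$ \cite{AJS}. Abe and Kaneda went on to parabolic induction \cite{AbK15} and, using Riche's Koszulity theorem \cite{Ri}, to singular weights \cite{AbK}. Every $G_1T$-Verma module is rigid, and its Loewy length is $1+\dim G/B$ minus the number of walls through its highest weight. Much less has been known for higher $r$. Lin \cite{Li} studied Loewy series for Frobenius subgroups by means of translation functors, and \cite{BNP} bounds the length of projective indecomposable $G_r$-modules independently of $p$ for each fixed $r$. In the classical cases where the structure is known for all $r$, namely $SL_2$ \cite{AJL} and the symmetric powers for $SL_n$ \cite{Do}, each $p$-adic digit of the highest weight contributes a bounded number of layers. One might thus expect at most about $r\dim G/B$ layers in general. We will find that this is close to the truth for most weights, while the maximum is of an altogether different order.

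We need some notation. Let $R\supset R^+\supset R^{\rm s}$ be the roots, the positive roots and the simple roots, and let $B$ be the Borel subgroup with roots $-R^+$. Let $W$ be the Weyl group and $h$ the Coxeter number. Let $\Lambda\supset\Lambda^+\supset\Lambda_r$ be the weights, the dominant weights and the $p^r$-restricted weights. Let $\omega_\alpha$, $\alpha\in R^{\rm s}$, be the fundamental weights, and $\rho$ their sum. For $\nu\in\Lambda$ put
\[
\|\nu\|=\max_{\alpha\in R}\langle\nu,\alpha^\vee\rangle,\qquad
N(\nu)=\#\{\alpha\in R^+\mid\langle\nu+\rho,\alpha^\vee\rangle\in p\bbZ\}.
\]
Put $N=\dim G/B$, and let $d$ be the largest dimension of $G/P$ with $P$ a maximal parabolic subgroup. Inspection of the root systems gives $d>N/2$; for instance $d=\lfloor n^2/4\rfloor$ for $SL_n$. We write $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ for the simple, Weyl and induced $G$-modules of highest weight $\lambda\in\Lambda^+$, and $\hat\nabla_r(\nu)=\ind_B^{G_rB}\nu$ for the $G_rT$-Verma module of highest weight $\nu$. Let $\sigma_r=(p^r-1)\rho$ and $\St_r=L(\sigma_r)$.

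The Loewy length $\ell\ell(M)$ of a module $M$ is the least number of layers in a filtration with semisimple subquotients, and $M$ is rigid if its radical and socle series agree. Let $\ell\ell(G_r)$ be the Loewy length of the algebra $\Dist(G_r)$. By $p\gg0$ we mean that $p$ exceeds a bound depending on $R$ alone, and not on $r$ or on the weights. Our main result is

\begin{thmA}
Let $G$ have rank at least $2$, and let $\nu\in\Lambda$, $\nu\ne-\rho$.

(i) For every $p$ there are $c>0$ and $\gamma>1$ such that $\ell\ell(\hat\nabla_r(\nu))\geq c\gamma^r$ for all $r\geq1$. If $-\nu-\rho$ is dominant, the same holds for the Weyl modules $\Delta(\nu+p^r\rho)$ with $r$ large. If $p>N$, one can take $\gamma=d$.

(ii) If $p\gg0$, then for all $r\geq1$
\[
c\,d^{\,r}\leq\ell\ell(\hat\nabla_r(\nu))\leq\ell\ell(G_r)\leq(2N+1)^r<(4d)^r.
\]
The largest Loewy length of a Weyl module $\Delta(\lambda)$ with $\|\lambda\|\leq n$ lies between positive constant multiples of $n^{\log_pd}$ and $n^{\log_p(2N+1)}$.
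\end{thmA}

The weight $-\rho$ has to be excluded, as $\hat\nabla_r(-\rho)$ is simple. If the weight is chosen at random, the behavior is quite different.

\begin{thmB}
Let $p\gg0$. There is a real number $\kappa=N+O(1/p)$ with the following property. For every $\varepsilon>0$, the proportion of $\lambda\in\Lambda_r$ for which both $\ell\ell(\hat\nabla_r(\lambda))$ and $\ell\ell(\Delta(\lambda))$ lie between $(\kappa-\varepsilon)r$ and $(\kappa+\varepsilon)r$ tends to $1$ as $r\to\infty$.
\end{thmB}

We do not determine the exact base in Theorem A for general $G$. For $SL_3$ we do, and there the lower bound $d=2$ is sharp.

\begin{thmC}
Let $G=SL_3$ and $p\gg0$.

(i) One has $6\cdot2^r-5\leq\ell\ell(G_r)<12\cdot2^r$. The largest Loewy length of a Weyl module $\Delta(\lambda)$ with $\|\lambda\|\leq n$ is of exact order $n^{\log_p2}$.

(ii) Let $\|\nu+\rho\|<p$, and assume that neither $\nu$ nor $-\nu-2\rho$ is dominant, which is automatic if $\nu$ is $p$-singular. Then
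\[
\ell\ell(\hat\nabla_r(\nu))=1+(2^r-1)(\dim G/B-N(\nu)).
\]

(iii) If $\omega$ is a fundamental weight and $r\geq2$, then $\hat\nabla_r(\omega-\rho)$ is not rigid.
\end{thmC}

The exponential growth arises as follows. A projective $G_1$-module obtained by translating $\St_1$ has a nilpotent endomorphism of high order. After tensoring with the Frobenius twist of $\St_r$, each application of this endomorphism has to pass through a whole projective module of the same kind for $G_r$. Loewy lengths therefore get multiplied at each step. The upper bounds in Theorems B and C come from a substitute for the Loewy length in which the $p$-adic digits carry different weights.

\sect{1}{Loewy lengths and Frobenius twists}

All modules are finite dimensional. We use freely the theory of $G_rT$-modules in \cite[II.9, II.11]{J}, including the translation functors of \cite[II.9.22]{J}. A linkage class is an orbit of $W\ltimes p\bbZ R$ under the dot action.

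\para{1.1}
Let $\cC_r$ be the category of $G_rT$-modules, with $G_0=1$. Let $\hat L_r(\nu)$ be its simple object of highest weight $\nu$, $\hat P_r(\nu)$ the projective cover of $\hat L_r(\nu)$, and $\hat\Delta_r(\nu)$ the contravariant dual of $\hat\nabla_r(\nu)$. Recall from \cite[II.9.2]{J} that
\begin{equation}
\hat\nabla_r(\nu)^*\simeq\hat\nabla_r(2\sigma_r-\nu),\qquad
\hat\nabla_r(\nu+p^r\xi)\simeq\hat\nabla_r(\nu)\otimes p^r\xi,
\end{equation}
and likewise for $\hat\Delta_r$. Let $J_r$ be the radical of $\Dist(G_r)$, so that $\rad^iM=J_r^iM$ for $M\in\cC_r$. It is convenient to work with
\[
\ell_r(M)=\max\{i\mid J_r^iM\ne0\},\qquad\ell_r(0)=-\infty.
\]
For $M\ne0$ this is the Loewy length over $G_r$ minus one. If $M$ is a $G$-module, $\ell_r(M)$ is nondecreasing in $r$ and at most $\ell\ell(M)-1$. Equality holds if all composition factors of $M$ are $p^r$-restricted.

We denote the $s$-th Frobenius twist by $[s]$. An object of $\cC_{r+s}$ killed by $J_s$ has the form $\bigoplus_{\lambda\in\Lambda_s}L(\lambda)\otimes X_\lambda^{[s]}$ with $X_\lambda\in\cC_r$, and its submodules correspond to families of submodules of the $X_\lambda$. Hence
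\begin{equation}
\ell_{r+s}(L(\lambda)\otimes X^{[s]})=\ell_r(X)\quad(\lambda\in\Lambda_s),\qquad
\ell\ell(G_{r+s})\leq\ell\ell(G_r)\,\ell\ell(G_s).
\end{equation}

\para{1.2}
The functor $\cI=\ind_{G_sB}^{G_{r+s}B}$ is exact and faithful. It takes $\hat\nabla_s(\nu)$ to $\hat\nabla_{r+s}(\nu)$, and $Y\otimes p^s\xi$ to $Y\otimes\hat\nabla_r(\xi)^{[s]}$ for any $G$-module $Y$. The ideal $J_s$ is a $G$-module under conjugation. For a $G_sB$-module $X$, the tensor identity identifies the map induced from the action $J_s\otimes X\to X$ with the action of $J_s$ on $\cI(X)$. Thus
\begin{equation}
\cI(J_s^iX)=J_s^i\cI(X)\quad\forall i\in\bbN.
\end{equation}
Let $\lambda\in\Lambda_s$ and $m=\ell_s(\hat\nabla_s(\lambda))$. Then $J_s^m\hat\nabla_s(\lambda+p^s\xi)$ is the socle $L(\lambda)\otimes p^s\xi$, so that $J_s^m\hat\nabla_{r+s}(\lambda+p^s\xi)=L(\lambda)\otimes\hat\nabla_r(\xi)^{[s]}$. As $J_s\subseteq J_{r+s}$, we obtain
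\begin{equation}
\ell_{r+s}(\hat\nabla_{r+s}(\lambda+p^s\xi))\geq\ell_s(\hat\nabla_s(\lambda))+\ell_r(\hat\nabla_r(\xi)).
\end{equation}

\para{1.3}
For $\lambda\in\Lambda^+$ there is a canonical $G_rB$-homomorphism $\nabla(\lambda)\to\hat\nabla_r(\lambda)$.

It is injective if $\lambda\in\Lambda_r$. Indeed, the $G_r$-socle of $\nabla(\lambda)$ is $L(\lambda)\otimes H^{[r]}$ for a $G$-module $H$ with all weights $\leq0$. Hence this socle is just $L(\lambda)$.

It is surjective if $\lambda-\sigma_r\in\Lambda^+$. Indeed, the $B$-linear surjection $\sigma_r\otimes\nabla(\lambda-\sigma_r)\to\lambda$ induces a surjection $\St_r\otimes\nabla(\lambda-\sigma_r)\to\hat\nabla_r(\lambda)$, which factors through $\nabla(\lambda)$.

\para{1.4}
We will use the following results on $G_1$, valid for $p\gg0$. For all $\nu\in\Lambda$ one has by \cite[2.5]{AbK}
\begin{equation}
\ell_1(\hat\nabla_1(\nu))=N-N(\nu),\qquad\ell_1(\hat P_1(\nu))=2N-2N(\nu).
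\end{equation}
Moreover, every $\hat P_1(\nu)$ is rigid. This follows from the Koszulity of the blocks of $G_1$ \cite[Th.~10.3.1]{Ri}, \cite[1.2]{AbK}, together with \cite[Prop.~2.4.1]{BGS}. Neither fact is needed for Theorem A(i).

\sect{2}{Exponential growth}

In this section $G$ has rank at least $2$. For a $G$-module $V$ put
\[
e_r(V)=\ell_r(V\otimes\St_r).
\]
Then $e_r(V)=e_r(V^*)$. Also $e_r(V)\leq e_{r+1}(V)$, since $\St_{r+1}=\St_r\otimes\St_1^{[r]}$.

\para{2.1}
For $\eta\in\Lambda$ let $\eta^\sharp$ be the sum of the $\omega_\alpha$ with $\langle\eta,\alpha^\vee\rangle>0$. If $\|\eta\|<p^s$, then $\sigma_s+\eta$ is dominant and
\begin{equation}
L(\sigma_s+\eta)\simeq L(\lambda)\otimes L(\eta^\sharp)^{[s]}\quad\text{for some }\lambda\in\Lambda_s.
\end{equation}
Let $\mu\in\Lambda_1$ with $\|\mu\|\leq p$, and let $s\geq1$. Define the $G$-module $P_s(\mu)$ to be the component of $L(\mu)^*\otimes\St_s$ in the linkage class of $\sigma_s-\mu$.

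\begin{lem}
(i) In $\cC_s$ one has $P_s(\mu)\simeq\hat P_s(\sigma_s-\mu)$. It is filtered by the $\hat\nabla_s(\sigma_s+\eta)$, $\eta\in-W\mu$, each occurring once, and its endomorphism algebra has dimension $|W\mu|$.

(ii) $P_s(\mu)\otimes\St_r^{[s]}\simeq P_{r+s}(\mu)$ in $\cC_{r+s}$.

(iii) Let $\|\mu\|<p^s$. Then $P_s(\mu)$ is a tilting module filtered by the $\nabla(\sigma_s+\eta)$, $\eta\in-W\mu$. The map $y\mapsto y\otimes1$ identifies $\End_G(P_s(\mu))$ with $\End_{G_{r+s}T}(P_{r+s}(\mu))$.
\end{lem}

\pf
The module $L(\mu)^*\otimes\St_s$ is projective in $\cC_s$, and is filtered by the $\hat\nabla_s(\sigma_s+\eta)$ with $\eta$ running over the weights of $L(\mu)^*$. The dominant conjugates of these $\eta$ have norm at most $p$, and so lie in a fundamental domain for the linear action of $W\ltimes p\bbZ R$. Therefore $\sigma_s+\eta$ is linked to $\sigma_s-\mu$ iff $\eta\in-W\mu$. The lowest factor $\hat\nabla_s(\sigma_s-\mu)$ is a submodule, so $\hat P_s(\sigma_s-\mu)$ is a summand of $P_s(\mu)$. As $\sigma_s-\mu\in\Lambda_s$, this summand has a $W$-invariant character, and must be all of $P_s(\mu)$. Reciprocity \cite[II.11.4]{J} gives the dimension of the endomorphism algebra.

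The module $P_s(\mu)\otimes\St_r^{[s]}$ has the simple socle $L(\sigma_{r+s}-\mu)$, and (ii) follows by comparing dimensions. In (iii), Kempf's theorem shows that $L(\mu)^*\otimes\St_s$ has a good filtration. It is its own contravariant dual, and hence tilting. Both endomorphism algebras thus have dimension $|W\mu|$.
\qed

\para{2.2}
Assume $\|\mu\|<p^s$ and fix $r\geq0$. Put $P=P_s(\mu)$, $P'=P\otimes\St_r^{[s]}\in\cC_{r+s}$ and $E=\End_G(P)$. The local algebra $E$ does not depend on $r$, but its filtration by the ideals
\[
E^m=\{y\in E\mid yP'\subseteq\rad^mP'\}
\]
does. One has $E^mE^{m'}\subseteq E^{m+m'}$, and $E^m\neq0$ implies $\ell_{r+s}(P')\geq m$. Let $\delta\in E$ be an endomorphism with image the socle of $P$. It spans $\Hom_G(P,\nabla(\sigma_s-\mu))\subseteq E$. The following is the key step.

\begin{lem}
Let $z\in E$. Assume that $zP$ has a composition factor $L(\lambda)\otimes V^{[s]}$ with $\lambda\in\Lambda_s$ and $V$ a nontrivial simple $G$-module. Then $zE^m\ne0$ for all $m\leq e_r(V)+2$.
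\end{lem}

\pf
The module $Y=zP$ is both a quotient and a submodule of $P$. Its $G_s$-head and its $G_s$-socle are therefore $L(\sigma_s-\mu)$, and the given factor occurs in $J_sY/\soc Y$. The $G_s$-head and the $G_s$-socle of $Y'=zP'=Y\otimes\St_r^{[s]}$ are $L(\sigma_{r+s}-\mu)$. As this module is simple in $\cC_{r+s}$, they are also the head and the socle of $Y'$. Hence $L(\lambda)\otimes(V\otimes\St_r)^{[s]}$ is a subquotient of $\rad Y'/\soc Y'$, and (1.1.2) gives $\ell_{r+s}(Y')\geq e_r(V)+2$.

It follows that $z(\rad^mP')=\rad^mY'$ is nonzero, and so contains $\soc P'=\delta P'$. By the projectivity of $P'$ there is $y:P'\to\rad^mP'$ with $zy=\delta$.
\qed

\para{2.3}
All nontrivial simple modules lead to all fundamental ones, in the following sense.

\begin{lem}
Let $\xi\in\Lambda^+$ with $0<\|\xi\|<p^t$. Then $e_{r+t}(L(\xi))\geq e_r(L(\omega_\alpha))$ for all $\alpha\in R^{\rm s}$ and all $r$.
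\end{lem}

\pf
Let $W'$ be generated by the simple reflections other than $s_\alpha$. It fixes the fundamental coweight $\omega_\alpha^\vee$. This coweight is not constant on $W\xi$, because the orbit has sum zero and spans $\Lambda\otimes\mathbb Q$. So some $W'$-orbit in $W\xi$ misses the antidominant element. Its $W'$-antidominant member $\eta$ has $\eta^\sharp=\omega_\alpha$. Now $\nabla(\sigma_t+\eta)$ occurs in a good filtration of $L(\xi)\otimes\St_t$. Tensor with $\St_r^{[t]}$, and apply (2.1.1) and (1.1.2).
\qed

\begin{prop}
For every $p$ there are a fundamental weight $\omega$ and an integer $t$ such that $e_{r+t+2}(L(\omega))\geq2(e_r(L(\omega))+2)$ for all $r\geq0$.
\end{prop}

\pf
Every irreducible root system has a fundamental weight $\omega$ with $\|\omega\|\leq2$. Choose $t$ with $p^t\geq h$. We apply (2.2) with $\mu=\omega$, $s=2$, and $r+t$ in place of $r$. Put $m=e_r(L(\omega))+2$.

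Let $z\in E\setminus\Bbbk\delta$. Then $zP\not\subseteq\nabla(\sigma_2-\omega)$. By (2.1)(iii), $zP$ has a composition factor $L(\sigma_2+\eta)$ with $\eta\in-W\omega$, $\eta\ne-\omega$. Here $0<\|\eta^\sharp\|<h$, so the last two lemmas give $zE^m\ne0$.

As $\dim E=|W\omega|\geq3$, there is a noninvertible such $z$. It satisfies $z\delta=0$, whence $E^m\not\subseteq\Bbbk\delta$. Taking now $z\in E^m\setminus\Bbbk\delta$, we get $E^{2m}\ne0$.
\qed

\para{2.4}
To obtain the base $d$ we need to know $E$. Here and in (2.5) assume $p>N$, so that also $p>h$. Let $s=1$ and $\mu\in\Lambda^+$ with $0<\|\mu\|<p$.

Let $\frg$ and $\frt$ be the Lie algebras of $G$ and $T$, and let $S=\Bbbk[\frt^*]$. By the Harish-Chandra isomorphism \cite[\S9]{J98}, each $f\in S^W$ determines $z_f\in U(\frg)^G$, acting on a highest weight vector of weight $\lambda$ by $f(\lambda+\rho)$. Let $W_\mu$ be the stabilizer of $\mu$, and put
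\[
R^\mu=\{\beta\in R^+\mid\langle\mu,\beta^\vee\rangle\ne0\},\quad n=|R^\mu|,\quad
\pi=\prod_{\beta\in R^+}\beta^\vee,\quad\pi'=\prod_{\beta\in R^\mu}\beta^\vee.
\]
As $p\nmid|W|$, the graded algebra $C=S^{W_\mu}/(S^W_+)=C_0\oplus\dots\oplus C_n$ is the cohomology ring over $\Bbbk$ of the corresponding partial flag variety of the dual group \cite{De}. It has dimension $|W\mu|$, and satisfies Poincar\'e duality with respect to
\[
\int g=\Big(\sum_{w\in W/W_\mu}w(g/\pi')\Big)(0).
\]
The $\omega_\alpha^\vee$ with $\alpha\in I:=R^{\rm s}\cap R^\mu$ form a basis of $C_1$. If $x$ is their sum, the degree formula for flag varieties reads
\begin{equation}
\int x^n=n!\prod_{\beta\in R^\mu}\frac{\langle\beta,x\rangle}{\mathrm{ht}(\beta)},
\end{equation}
and this is nonzero in $\Bbbk$ because $p>N$.

The next result is essentially known, cf.\ \cite[\S19]{AJS}, \cite{MR}, \cite{BG}. We prove the form we need, using a trace formula of Kostant \cite{Ko}.

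\begin{prop}
Every element of $E$ is given by some $z_f$. Sending it to the class $\phi(f)$ of the function $v\mapsto f(v-\mu)$ defines an isomorphism $E\simeq C$.
\end{prop}

\pf
Let $V=\nabla(\mu)^*$. As in (2.1), $P$ is $G_1T$-isomorphic to the summand of $V\otimes\St_1$ belonging to the extremal weights of $V$. Since $\|\mu\|<p$ and $p\Lambda\cap\bbZ R=p\bbZ R$, distinct weights of $V$ have distinct images in $\frt^*$. Let $\mathfrak a\subseteq S^W$ be a high power of the ideal of invariants vanishing at all nonextremal weights of $V$. It kills the other summands of $V\otimes\St_1$. The Chinese remainder theorem and averaging over $W$ give $\phi(\mathfrak a)=C$.

Apply the comultiplication to $z_f$ and take the trace over $V$ in the first factor. The result is $z_{\tilde f}$ for some $\tilde f\in S^W$, and
\begin{equation}
\pi(v)\tilde f(v)=\sum_\eta(\dim V_\eta)\,\pi(v+\eta)f(v+\eta).
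\end{equation}
In characteristic $0$ this follows from Weyl's dimension formula, by computing the trace of $z_f$ on $V\otimes\nabla(\lambda)$ for large $\lambda$. It passes to $\Bbbk$ by reduction. Indeed, $U(\frg)^G$ is spanned by reductions of invariants over $\bbZ_{(p)}$, since its filtered pieces have the same dimensions as in characteristic $0$.

Let $f\in\mathfrak a$. Divide (2) by $\pi$ and evaluate at $0$. The terms with $\eta$ nonextremal vanish to order greater than $N$, and so do not contribute. The remaining terms give $\tilde f(0)=\int u\phi(f)$, where $u(v)=\pi'(v-\mu)$ is a unit of $C$. Note that $\tilde f(0)$ is the scalar by which $z_{\tilde f}$ acts on $\St_1$.

Suppose now that $f\in S^W$ and $z_fP=0$. For every $f'\in\mathfrak a$ the element $z_{ff'}$ kills $V\otimes\St_1$, so its partial trace kills $\St_1$, and $\int u\phi(f)\phi(f')=0$. Hence $\phi(f)=0$. Thus $C$ is a quotient of the image of $S^W$ in $E$. As $\dim C=\dim E$, the assertion follows.
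\qed

\para{2.5}
Keep the notation of (2.2) and (2.4), and identify $E$ with $C$.

\begin{thm}
Let $m=2+\min_{\alpha\in I}e_r(L(\omega_\alpha))$. Then $E^m+C_{\geq2}=C_{\geq1}$, and
\[
\ell_{r+1}(P_{r+1}(\mu))\geq nm.
\]
In particular, if $\mu$ is a fundamental weight, $e_r(L(\mu))\geq2(n+n^2+\dots+n^r)$ for all $r$.
\end{thm}

\pf
For $\alpha\in I$, the only element of $-W\mu$ strictly below $-s_\alpha\mu$ is $-\mu$. So $P$ has a submodule $P^\alpha$ filtered by $\nabla(\sigma_1-\mu)$ and $\nabla(\sigma_1-s_\alpha\mu)$. As $P$ is tilting, the subspace $\mathfrak b=\sum_{\alpha\in I}\Hom_G(P,P^\alpha)$ of $E$ has dimension $1+|I|$.

We claim that $C_{\geq2}\mathfrak b=0$. An element of $C_{\geq2}$ is given by $z_f$ with $f$ vanishing to order $2$ at $-\mu$. Let $M$ be the sum of the weight spaces of $P^\alpha$ with weights in $\sigma_1-\mu+\bbZ\alpha$. It is killed by the root vectors of all positive roots other than $\alpha$. Hence $z_f$ acts on $M$ as the element $f$ of the Harish-Chandra center $S^{s_\alpha}$ of the Levi subalgebra attached to $\alpha$. Over the Levi subgroup, $M$ is an extension of two induced modules, each killed by the maximal ideal $\mathfrak m$ of $S^{s_\alpha}$ at $-\mu$. Since $s_\alpha\mu\ne\mu$ in $\frt^*$, the inclusion $S^{s_\alpha}\subset S$ is \'etale at $-\mu$, and so $f\in\mathfrak m^2$. Thus $z_fM=0$. As $P$ is generated by its weight space of weight $\sigma_1-\mu$, the claim follows.

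By Poincar\'e duality and dimension, $\mathfrak b=C_{n-1}\oplus C_n$, and $C_n=\Bbbk\delta$. If $z\in\mathfrak b\setminus\Bbbk\delta$, then $zP$ has a composition factor $L(\sigma_1-s_\alpha\mu)$ with $\alpha\in I$. As $(-s_\alpha\mu)^\sharp=\omega_\alpha$, (2.2) gives $zE^m\ne0$. So no nonzero element of $C_{n-1}$ is orthogonal to the image of $E^m\subseteq C_{\geq1}$ in $C_1$. That image is therefore all of $C_1$.

Choose $y\in E^m$ congruent to $x$ modulo $C_{\geq2}$. Then $y^n=x^n$ is a nonzero element of $E^{nm}$ by (2.4.1). The last assertion follows by induction on $r$.
\qed

\para{2.6}
We can now prove Theorem A. By (2.3) and (2.5) there is $\gamma>1$, equal to $d$ if $p>N$, such that every nontrivial simple $G$-module $V$ satisfies
\begin{equation}
e_r(V)\geq c_V\gamma^r\quad\text{for some $c_V>0$ and all large $r$.}
\end{equation}

Assume first that $\mu=-\nu-\rho$ is dominant. Choose $\alpha\in R^{\rm s}$ with $a=\langle\mu,\alpha^\vee\rangle>0$, and a simple root $\beta$ adjacent to $\alpha$. Choose $s$ with $q=p^{s-1}>\|\mu\|$, and put $\lambda=\sigma_s-\mu$. Let $v$ be a highest weight vector of $\Delta(\lambda)$. The vector $X_{-\alpha}^{(q-a)}v$ is nonzero, and for $0<i\leq q-a$
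\[
X_\alpha^{(i)}X_{-\alpha}^{(q-a)}v=\binom{p^s-q-1+i}{i}X_{-\alpha}^{(q-a-i)}v=0
\]
by Lucas' theorem. It is thus a maximal vector, of weight $\lambda'=\lambda-(q-a)\alpha$. Moreover,
\[
\langle\lambda',\beta^\vee\rangle\geq p^s-1-\langle\mu,\beta^\vee\rangle+q-a\geq p^s.
\]
So $\nabla(\lambda)$ has a composition factor $L(\lambda'')\otimes V^{[s]}$ with $\lambda''\in\Lambda_s$ and $V$ nontrivial.

By (1.3), $\nabla(\lambda)\otimes\St_r^{[s]}$ has the simple socle $L(\sigma_{r+s}-\mu)$, and $\sigma_{r+s}-\mu$ is its highest weight. We obtain embeddings
\[
\nabla(\lambda)\otimes\St_r^{[s]}\hookrightarrow\nabla(\nu+p^{r+s}\rho)\hookrightarrow\hat\nabla_{r+s}(\nu)\otimes p^{r+s}\rho.
\]
By (1.1.2), all three modules have $\ell_{r+s}\geq e_r(V)$. Now (1) gives (i) for this $\nu$, as $\Delta$ and $\nabla$ have the same Loewy length.

Assume next that $-\nu-\rho$ is not dominant, so that $\mu=(\nu+\rho)^\sharp\ne0$. If $p^s>\|\nu+\rho\|$, then $\nu\in\Lambda_s+p^s(\mu-\rho)$. By (1.2.2) and (1.1.1),
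\[
\ell_{r+s}(\hat\nabla_{r+s}(\nu))\geq\ell_r(\hat\nabla_r(\mu-\rho))=\ell_r(\hat\nabla_r(-\mu-\rho)),
\]
and the first case applies. This proves (i).

The upper bound in (ii) follows from (1.1.2) and (1.4.1). If $\|\lambda\|<p^r$, all composition factors of $\Delta(\lambda)$ are $p^r$-restricted, so $\ell\ell(\Delta(\lambda))\leq\ell\ell(G_r)$. Together with (i), this gives the statement on Weyl modules.

\sect{3}{The Loewy length for most weights}

From now on $p\gg0$.

\para{3.1}
Fix $s\geq1$ and write $J=J_s$. Each $\hat P_s(\lambda)$, $\lambda\in\Lambda_s$, lifts to a $G$-module \cite[II.11.11]{J}. Let $\bP$ be the direct sum of these lifts, and put
\[
A=\End_{G_s}(\bP)^{[-s]},\qquad
\Phi=\bigoplus_{\lambda\in\Lambda_s}\Phi_\lambda=\Hom_{G_s}(\bP,?)^{[-s]}:\cC_{r+s}\to\cC_r.
\]
For this familiar construction see also \cite{Bo}. The functor $\Phi$ is exact, and $\Phi(L(\lambda)\otimes X^{[s]})=X$. The group $G$ acts on the algebra $A$. As the weights of $\bP$ have norm at most $\|2\sigma_s\|$, those of $A$ have norm less than $4h$.

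By Morita theory, the submodules of $M\in\cC_{r+s}$ correspond to the $G_rT$-submodules of $\Phi M$ stable under the right action of $A$. Moreover $\Phi(JM)=(\Phi M)\rad A$. Let $U$ be any $G$-submodule of $\rad A$ with $UA=\rad A$. Then $\Phi(\soc_{G_s}M)$ is the kernel of the map $\Phi M\to U^*\otimes\Phi M$ given by the action of $U$. On modules killed by $J$, the functor $\Phi$ commutes with taking socles, by (1.1). Hence
\begin{equation}
\Phi(\soc M)=\soc(\Phi M)\cap\ker(\Phi M\to U^*\otimes\Phi M).
\end{equation}

\para{3.2}
By a {\it gauge} on $\cC_r$ we mean an $\bbN$-valued function $g$ on nonzero objects, extended by $g(0)=-\infty$, such that
\begin{itemize}
\item $g(X')\leq g(X)$ whenever $X'$ is a subquotient of $X$,
\item $g(X\oplus X')=\max\{g(X),g(X')\}$,
\item $g(X/\soc X)\leq g(X)-1$.
\end{itemize}
For example, $\ell_r$ is a gauge. Every gauge satisfies $\ell_r(X)\leq g(X)$, and
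\begin{equation}
\ell_r(X)\leq g(X)-g(L)\quad\text{if $X$ has the simple head $L$.}
\end{equation}
Given a gauge $g$ on $\cC_r$ and an integer $w\geq1$, put
\[
g^w(M)=\max_{j\geq0}\{jw+g(\Phi J^jM)\},\qquad M\in\cC_{r+s}.
\]
This function inherits the first two properties of a gauge.

\begin{lem}
If $g(U^*\otimes X)\leq g(X)+w-1$ for all submodules $X$ of $\Phi M$, then $g^w(M/\soc M)\leq g^w(M)-1$.
\end{lem}

\pf
Put $X_j=\Phi J^jM$. By (3.1.1), the module $\Phi J^j(M/\soc M)=X_j/(X_j\cap\Phi\soc M)$ embeds in $(X_j/\soc X_j)\oplus(U^*\otimes X_{j+1})$. Therefore
\[
jw+g(\Phi J^j(M/\soc M))\leq\max\{jw+g(X_j),\ (j+1)w+g(X_{j+1})\}-1.\qed
\]

\para{3.3}
Call $\xi\in\Lambda$ {\it deep} if $\langle\xi+\rho,\alpha^\vee\rangle$ is at distance more than $8h$ from $p\bbZ$ for every $\alpha\in R$. This depends only on $\xi$ modulo $p\Lambda$. Tensoring with small modules preserves semisimplicity near such weights, a fact also used for Loewy series in \cite{Pi}.

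\begin{prop}
If $\xi$ is deep, equality holds in (1.2.2) for all $r,s\geq1$ and all $\lambda\in\Lambda_s$.
\end{prop}

\pf
Let $M=\hat\nabla_{r+s}(\lambda+p^s\xi)$. By (1.2), $\Phi M$ is filtered by the modules $\hat\nabla_r(\xi+\zeta)$, with $\zeta$ running over the weights of $\Hom_{G_s}(\bP,\hat\nabla_s(\lambda))^{[-s]}\subseteq A$. All $\xi+\zeta$ lie in the alcove of $\xi$, so distinct ones are not linked. A Verma module has no self-extensions, and so the filtration splits. By the translation principle, $\ell_r(\Phi M)=\ell_r(\hat\nabla_r(\xi))$.

Take $U=\rad A$. A composition factor of $\Phi M$ has the form $L(\nu)\otimes L^{[1]}$, where $L\in\cC_{r-1}$ is simple and $\nu\in\Lambda_1$ is at distance more than $4h$ from all walls. By the translation principle again, $U^*\otimes L(\nu)$ is the direct sum of the $L(\nu+\zeta)$, with $\zeta$ running over the weights of $U^*$. All these $\nu+\zeta$ are in $\Lambda_1$. Hence $U^*\otimes L(\nu)\otimes L^{[1]}$ is semisimple. It follows that $\ell_r(U^*\otimes X)\leq\ell_r(X)$ for every subquotient $X$ of $\Phi M$.

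We may thus apply (3.2) to all quotients of $M$, with $g=\ell_r$ and $w=1$. This gives $\ell_{r+s}(M)\leq g^1(M)\leq\ell_s(M)+\ell_r(\Phi M)$. Finally, $\ell_s(M)=\ell_s(\hat\nabla_s(\lambda))$ by (1.2.1).
\qed

\para{3.4}
We now prove Theorem B. Let $\lambda_0,\lambda_1,\dots$ be independent and uniformly distributed in $\Lambda_1$. Put $\lambda^{(r)}=\sum_{i<r}p^i\lambda_i$ and $a_r=\ell_r(\hat\nabla_r(\lambda^{(r)}))$. The sequence $a_r$ is nondecreasing by (1.2.2). The probability $\tau$ that a digit is not deep is at most $N(16h+1)/p$.

Cut the sequence of digits into words, immediately before each deep digit $\lambda_i$ with $i\geq1$. Define the value of a word $(\lambda_i,\dots,\lambda_{i+k})$ to be $\ell_{k+1}(\hat\nabla_{k+1}(\lambda_i+\dots+p^k\lambda_{i+k}))$. By (3.3), if there is a cut before $\lambda_r$, then $a_r$ is the sum of the values of the preceding words.

The words after the first are independent and identically distributed. Such a word has length $k+1$ with probability $(1-\tau)\tau^k$. Its value is $N$ if $k=0$, by (1.4.1), and is always at most $(2N+1)^{k+1}$. As $p\gg0$, we have $\tau(2N+1)<1/2$. The mean value of a word is therefore finite and equal to $N+O(1/p)$, while its mean length is $1/(1-\tau)$. Let $\kappa$ be the ratio of these two means. The strong law of large numbers and the monotonicity of $a_r$ give $a_r/r\to\kappa$ almost surely. This proves the assertion on Verma modules.

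Now fix $k$ and let $r>k$. With probability $1-\tau^k$, some $\lambda_i$ with $r-k\leq i<r$ is deep. In that case $\lambda^{(r)}-\sigma_i$ is dominant. By (1.3), $\nabla(\lambda^{(r)})$ then maps onto $\hat\nabla_i(\lambda^{(r)})$ and embeds in $\hat\nabla_{r+1}(\lambda^{(r)})$. Its composition factors are $p^{r+1}$-restricted, since $\|\lambda^{(r)}\|<hp^r$. From (1.1) and (3.3) we get
\[
a_i\leq\ell\ell(\Delta(\lambda^{(r)}))-1\leq a_i+(2N+1)^{k+1}.
\]
Letting first $r$ and then $k$ tend to infinity completes the proof.

\sect{4}{The group $SL_3$}

Let $G=SL_3$, and let $V=L(\omega_1)$ be the natural module, with weights $\epsilon_1=\omega_1$, $\epsilon_2$, $\epsilon_3=-\omega_2$. Let $\cV$ be the class of direct sums of copies of $\Bbbk$, $V$ and $V^*$. The graph automorphism transfers statements about $V$ to $V^*$. Put $w_r=2^r-1$, so that $w_{r+1}=2w_r+1$. We use (3.1) with $s=1$.

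\para{4.1}
As $p\gg0$, the $G$-module $A$ is semisimple. We can therefore take for $U$ a $G$-stable complement of $\rad^2A$ in $\rad A$. Yehia \cite{Y} has shown that $\Ext^1_{G_1}(L(\lambda),L(\lambda'))^{[-1]}\in\cV$ for all $\lambda,\lambda'\in\Lambda_1$. Hence $U^*\in\cV$.

For $\lambda\in\Lambda_1$ put $H_\lambda=\Phi(V\otimes L(\lambda))$. As $\|\lambda+\omega_1\|<2p$, one has $H_\lambda\in\cV$. Write $H_\lambda=H'_\lambda\oplus H''_\lambda$, where $H'_\lambda$ is the subspace of $G$-invariants.

The number $N(\nu)\in\{0,1,3\}$ depends only on the linkage class $\Omega$ of $\nu$, and will be written $N(\Omega)$. Let $\theta$ be a nonzero component of the functor $V\otimes?$, going from a class $\Omega$ to a class $\Omega'$. We say that $\theta$ {\it leaves a wall} if $N(\Omega)=1$ and $N(\Omega')=0$. Put $k(\theta)=2$ in that case, and $k(\theta)=2+N(\Omega)-N(\Omega')$ otherwise.

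\begin{lem}
(i) There is an isomorphism $\Phi(V\otimes M)\simeq\bigoplus_\lambda H_\lambda\otimes\Phi_\lambda M$, natural in $M\in\cC_{r+1}$.

(ii) $\Phi(\soc_{G_1}(V\otimes L(\lambda)))\subseteq H'_\lambda$.

(iii) One has $k(\theta)\geq0$, and $\ell_1(\theta M)\leq\ell_1(M)+k(\theta)$ for all $M\in\cC_1$ in the class $\Omega$.
\end{lem}

\pf
(i) The $G_1$-projective module $V^*\otimes\bP$ has $G_1$-head $\bigoplus_\lambda L(\lambda)\otimes H_\lambda^{*[1]}$. The surjection $\Hom_{G_1}(\hat P_1(\lambda),V^*\otimes\bP)^{[-1]}\to H_\lambda^*$ splits over $G$, because the weights of its source are bounded independently of $p$. The splittings give a $G$-homomorphism $\bigoplus_\lambda\hat P_1(\lambda)\otimes H_\lambda^{*[1]}\to V^*\otimes\bP$. It is bijective on $G_1$-heads, and hence bijective. Now apply $\Hom_{G_1}(?,M)$.

(ii) Let $\lambda'\in\Lambda_1$, and let $p\zeta$ be a weight of $\Hom_{G_1}(L(\lambda'),V\otimes L(\lambda))$. Then $\hat L_1(\lambda'+p\zeta)$ embeds in $V\otimes\hat\nabla_1(\lambda)$, so $\lambda'+p\zeta=\lambda+\epsilon_i$ for some $i$. The $\epsilon_i$ are distinct modulo $p\Lambda$. This $G$-module of homomorphisms thus has at most one weight, and is trivial.

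(iii) Let $\lambda\in\Omega$ and $\lambda'=\lambda+\epsilon_i\in\Omega'$. As $V$ is minuscule, both weights lie in the closure of one alcove, and $\theta$ is the translation functor $T_\lambda^{\lambda'}$. If one of them is a vertex, the other lies on exactly one wall. So $k(\theta)\geq0$.

If $\lambda'$ is in the closure of the facet of $\lambda$, then $\theta$ takes simple modules to simple modules or zero, and does not increase $\ell_1$. If $\lambda$ is a vertex, then $k(\theta)=4$ and (1.4.1) applies. Two cases remain.

Assume that $\theta$ leaves a wall. It takes indecomposable projectives to indecomposable projectives \cite[II.11.10]{J}, and is exact and faithful. So $\theta(\rad X)\subseteq\rad\theta X$ for projective $X$, and then for all $X$. Let $b=\ell_1(M)$, and embed $M$ in a projective module $Q$ of the class $\Omega$. By (1.4), $M\subseteq\soc^{b+1}Q=\rad^{4-b}Q$. Hence $\theta M\subseteq\rad^{4-b}\theta Q$, and $\ell_1(\theta M)\leq6-(4-b)=b+2$.

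Assume finally that $\lambda$ and $\lambda'$ lie on different walls of the alcove. Each is then at distance $1$ from the wall of the other. Up to $W\ltimes p\Lambda$, this forces $\lambda=\omega_1-\rho$ and $\lambda'=\omega_2-\rho$. As $V$ is a summand of $V^*\otimes V^*$, the functor $\theta$ is a summand of
\[
T_0^{\lambda'}T_\lambda^0\ \oplus\ T_{-\rho}^{\lambda'}T_\lambda^{-\rho}.
\]
Regard these as exact functors between blocks of $G_1$-modules. Such functors are given by finite dimensional bimodules, so the Krull--Schmidt theorem applies. The second summand is $(V^*\otimes\St_1)\otimes\Hom_{G_1}(V\otimes\St_1,?)$, which is indecomposable. It takes $\hat\nabla_1(\lambda)$ to a module of dimension $3p^3$, whereas $\dim\theta\hat\nabla_1(\lambda)=2p^3$. So $\theta$ is a summand of $T_0^{\lambda'}T_\lambda^0$, and the cases already treated give $\ell_1(\theta M)\leq\ell_1(M)+2$.
\qed

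\para{4.2}
We define functions $g_r$ on $\cC_r$ recursively, starting with $g_0=\ell_0$. For $M\in\cC_{r+1}$ in a single linkage class $\Omega$, put
\[
g_{r+1}(M)=w_{r+1}N(\Omega)+\max_{j\geq0}\{jw_{r+1}+g_r(\Phi J^jM)\}.
\]
For general $M$, take the maximum over its components.

\begin{prop}
Each $g_r$ is a gauge, and $g_r(H\otimes M)\leq g_r(M)+2w_r$ for all $H\in\cV$ and $M\in\cC_r$. If $r\geq1$ and $\theta$ leaves a wall, then $g_r(\theta M)\leq g_r(M)+w_r$.
\end{prop}

\pf
This is clear for $r=0$. Assume it for $r$, and put $w=w_{r+1}$. As $U^*\in\cV$ and $2w_r=w-1$, (3.2) shows that $g_{r+1}$ is a gauge.

Let $\theta$ be as in (4.1), and let $0\neq M\in\cC_{r+1}$ be in the class $\Omega$. Put $k=k(\theta)$ and $b=g_r^w(M)$. By the definition of $k(\theta)$, both remaining assertions follow from
\begin{equation}
iw+g_r(\Phi J^i\theta M)\leq b+kw\quad\forall i\geq0.
\end{equation}
By (4.1)(i), $\Phi(V\otimes?)=\Psi'\oplus\Psi''$, with $\Psi'=\bigoplus H'_\lambda\otimes\Phi_\lambda$ and $\Psi''=\bigoplus H''_\lambda\otimes\Phi_\lambda$. For all $X\in\cC_{r+1}$ the induction hypothesis gives
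\begin{equation}
g_r(\Psi'X)\leq g_r(\Phi X),\qquad g_r(\Psi''X)\leq g_r(\Phi X)+w.
\end{equation}
Taking $X=M$, we obtain (1) for $i<k$.

Let $i=j+k$ with $j\geq0$. Applying (4.1)(iii) to $M/J^jM$ and to $M/J^{j+1}M$, we get
\[
J^i\theta M\subseteq V\otimes J^jM,\qquad J^{i+1}\theta M\subseteq V\otimes J^{j+1}M.
\]
Write $\bar M=J^jM/J^{j+1}M=\bigoplus_\lambda L(\lambda)\otimes X_\lambda^{[1]}$. The image of $J^i\theta M$ in $V\otimes\bar M$ is killed by $J$, and so lies in $\bigoplus_\lambda\soc_{G_1}(V\otimes L(\lambda))\otimes X_\lambda^{[1]}$. By (4.1)(ii), $\Phi$ takes it into $\Psi'\bar M$. Therefore
\[
\Phi J^i\theta M\subseteq\Psi'(J^jM)\oplus\Psi''(J^{j+1}M).
\]
By (2) and the definition of $b$, both summands have $g_r\leq b-jw$. This proves (1).
\qed

\para{4.3}
For the projective modules of \S2, the upper and lower bounds now meet.

\begin{thm}
Let $\mu\in\Lambda^+$ with $\|\mu\|<p$, and put $n=3-N(-\mu-\rho)$. Then $\ell_r(P_r(\mu))=2nw_r$ for all $r\geq1$. If $\mu$ is a fundamental weight, every nilpotent endomorphism of $P_r(\mu)$ has image in $\rad^{2w_r}P_r(\mu)$.
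\end{thm}

\pf
The case $\mu=0$ is trivial. By the translation principle we may assume $\mu\in\{\omega_1,\omega_2,\rho\}$. One has $P_r(\omega_1)=V^*\otimes\St_r$ and $P_r(\omega_2)=V\otimes\St_r$, and $P_r(\rho)$ is obtained from $P_r(\omega_1)$ by a functor $\theta$ leaving a wall. So (4.2) gives $g_r(P_r(\mu))\leq g_r(\St_r)+nw_r$. The head of $P_r(\mu)$ is $L(\sigma_1-\mu)\otimes\St_{r-1}^{[1]}$, on which $g_r$ takes the value $g_r(\St_r)-nw_r$ by definition. Thus $\ell_r(P_r(\mu))\leq2nw_r$ by (3.2.1).

Conversely, $e_{r-1}(V)=e_{r-1}(V^*)=4w_{r-1}$ by induction. Apply (2.5) with $r-1$ in place of $r$, so that $m=2w_r$. This gives $\ell_r(P_r(\mu))\geq2nw_r$. If $\mu$ is fundamental, then $C=\Bbbk[x]/(x^3)$, and (2.5) also shows that $E^m$ is its maximal ideal.
\qed

\medskip
In particular, $\ell\ell(G_r)\geq6w_r+1$. On the other hand, $J^jM\ne0$ implies $N(\Omega)+j\leq6$ by (1.4.1). Hence $g_r\leq6(w_1+\dots+w_r)=6(2^{r+1}-r-2)$ on all of $\cC_r$. This proves the bounds for $\ell\ell(G_r)$ in Theorem C(i). The statement on Weyl modules follows as at the end of (2.6).

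\para{4.4}
Let $\|\eta\|<p$, and let $\mu$ be the dominant weight in $-W\eta$. Put $Z_r(\eta)=\hat\nabla_r(\sigma_r+\eta)$. By (2.1), $L(\sigma_r-\mu)$ occurs exactly once in $Z_r(\eta)$. Let $I_r(\eta)$ be the smallest submodule in which it occurs; this is the image of a nonzero map $P_r(\mu)\to Z_r(\eta)$. Let $n(\eta)$ be the number of $\beta\in R^+$ with $\langle\eta,\beta^\vee\rangle>0$.

\begin{lem}
If $n(\eta)\leq2$, then $\ell_r(I_r(\eta))\geq n(\eta)w_r$.
\end{lem}

\pf
We may assume $\eta\ne0$. As $\eta$ is not strictly dominant, the closure of its Weyl chamber or ray contains some $\eta'\in\{\pm\epsilon_i\}$ with $n(\eta')=n(\eta)$. Translation from $\sigma_r+\eta$ to $\sigma_r+\eta'$ does not increase $\ell_r$. It takes $L(\sigma_r-\mu)$ to the corresponding simple module for $\eta'$, and so takes $I_r(\eta)$ to a submodule of $Z_r(\eta')$ containing $I_r(\eta')$. By symmetry, only $\eta=\epsilon_1$ and $\eta=\epsilon_2$ remain.

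Since $V\otimes\St_r$ maps onto $Z_r(\epsilon_1)$, we have $I_r(\epsilon_1)=Z_r(\epsilon_1)$. We show by induction that $\ell_r(Z_r(\epsilon_1))\geq2w_r$. The case $r=1$ is (1.4.1).

Write weights in the basis $\omega_1,\omega_2$. The $G$-module $D=\nabla(p,p-1)$ is a quotient of $V\otimes\St_1$ and maps onto $Z_1(\epsilon_1)$. It has the composition factors
\[
L(p-1,p-2),\qquad L(p-2,0)\otimes V^{*[1]},\qquad L(0,p-1)\otimes V^{[1]}.
\]
The first is its head, the last is its socle, and the second is seen on the Levi subgroup of the first simple root. A count of dimensions shows that there are no others. As $\ell_1(D)\geq2$, they are the layers $J^iD/J^{i+1}D$, $i=0,1,2$, in this order. Thus $\Phi D=\Bbbk\oplus V^*\oplus\Lambda^2V^*$. The action $V^*\otimes U\to\Lambda^2V^*$ is nonzero. As $U\in\cV$, it is the exterior product on one summand $V^*$ of $U$ and zero on a complement.

Let $r\geq1$ and $Y=D\otimes\St_r^{[1]}\in\cC_{r+1}$. We claim that
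\begin{equation}
J^2Y\subseteq\rad^{2+2w_r}Y.
\end{equation}
Let $\mathsf c\in\frg\otimes\frg$ be the Casimir tensor for the form with $(\alpha,\alpha)=2$. The modules $V^*\otimes\St_r$ and $\Lambda^2V^*\otimes\St_r$ are indecomposable, so $\mathsf c$ has only one eigenvalue on each. On the highest weight vectors this is seen to be $(\omega_i,\sigma_r)=-1$. By (4.3), $y=\mathsf c+1$ maps $V^*\otimes\St_r$ into its $2w_r$-th radical. Hence $\Phi(\rad^{1+2w_r}Y)$ contains $y(V^*\otimes\St_r)$. Now the composite
\[
\Lambda^2V^*\otimes\St_r\longrightarrow V^*\otimes V^*\otimes\St_r\xrightarrow{1\otimes y}V^*\otimes V^*\otimes\St_r\longrightarrow\Lambda^2V^*\otimes\St_r
\]
of the inclusion, $1\otimes y$ and the projection equals $\frac12\mathsf c+1$, which is invertible. So $y(V^*\otimes\St_r)U$ is all of $\Lambda^2V^*\otimes\St_r=\Phi J^2Y$, and (1) follows.

By (1.2), $Y=\cI(D\otimes p\sigma_r)$ maps onto $Z_{r+1}(\epsilon_1)$, and $J^2Z_{r+1}(\epsilon_1)=L(0,p-1)\otimes Z_r(\epsilon_1)^{[1]}$. Therefore (1) gives
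\[
\ell_{r+1}(Z_{r+1}(\epsilon_1))\geq2+2w_r+\ell_r(Z_r(\epsilon_1))\geq2w_{r+1}.
\]

It remains to treat $\epsilon_2$. A nonzero map $V\otimes\St_1\to Z_1(\epsilon_2)$ is obtained by composing a $G$-homomorphism to $\nabla(\sigma_1+\epsilon_2)$ with the map of (1.3), and so is $G_1B$-linear. Hence $I_{r+1}(\epsilon_2)=\cI(I_1(\epsilon_2)\otimes p\sigma_r)$ for all $r\geq0$. As $I_1(\epsilon_2)$ is not simple, $JI_1(\epsilon_2)$ contains the socle $L(p-2,0)\otimes p\omega_2$. So $JI_{r+1}(\epsilon_2)$ contains $L(p-2,0)\otimes Z_r(\omega_2)^{[1]}$. By the first case and symmetry, $\ell_{r+1}(I_{r+1}(\epsilon_2))\geq1+2w_r=w_{r+1}$.
\qed

\para{4.5}
To prove Theorem C(ii) we locate the Verma module inside the projective module, an idea going back to \cite{I} and \cite{AK}. Keep the notation of (4.4), and put $Z=Z_r(\eta)$, $P=P_r(\mu)$ and $a_\pm=\ell_r(I_r(\pm\eta))$. We will show that
\begin{equation}
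a_++a_-\leq\ell_r(Z)\leq\ell_r(P)-a_+-a_-.
\end{equation}

By (1.1.1), $I_r(-\eta)^*$ is a quotient of $Z$, and its socle is $L(\sigma_r-\mu)$. So this simple module occurs in $\rad^{a_-}Z$. Thus $\rad^{a_-}Z\supseteq I_r(\eta)$, which gives the first inequality.

For the second, choose an injective linear form $\Lambda\to\mathbb R$ that is positive on $R^+$. Arrange a $\hat\Delta_r$-filtration of $P$ so that its values on the highest weights decrease from the bottom up. Let $F\supset F'$ be the terms with $F/F'\simeq\hat\Delta_r(\sigma_r+\eta)$. The image of $\rad^{a_+}P$ in $Z$ is the socle of $Z$. So $\rad^{a_+}P$ contains a vector of weight $\sigma_r+\eta$ with nonzero image in $Z$. By weights, this vector lies in $F$, while $F'$ maps to zero in $Z$. Hence $F\cap\rad^{a_+}P$ maps onto $F/F'$, and there is
\[
v\in F\cap\rad^{a_++\ell_r(Z)}P\quad\text{with }v\notin F'.
\]
By (1.1.1), the dual filtration of $P^*$ is of the same kind, with $-\eta$ in place of $\eta$. Therefore $F'^\perp\cap\rad^{a_-}P^*$ maps onto $(F/F')^*$. It follows that $v$ does not lie in $(\rad^{a_-}P^*)^\perp=\soc^{a_-}P$, that is, $J_r^{a_-}v\ne0$. This proves (1).

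Now let $\nu$ be as in Theorem C(ii), and take $\eta=\nu+\rho$. Then $Z\simeq\hat\nabla_r(\nu)\otimes p^r\rho$. The hypothesis says that $n(\eta)\leq2$ and $n(-\eta)\leq2$, and the sum of these two numbers is $n=3-N(\nu)$. So $a_++a_-\geq nw_r$ by (4.4), while $\ell_r(P)=2nw_r$ by (4.3). Now (1) forces $\ell_r(Z)=nw_r$, as asserted.

\para{4.6}
Finally we prove Theorem C(iii). Let $r\geq1$ and $Z=Z_{r+1}(\epsilon_1)$, so that $\ell_{r+1}(Z)=4w_r+2$. In the notation of (4.4), a count of dimensions shows that the middle layer of $D$ maps to $Z_1(\epsilon_1)$ through the two-dimensional $B$-quotient of $V^*$. Hence
\[
JZ/J^2Z=L(p-2,0)\otimes X^{[1]},
\]
where $X$ is a proper quotient of $V^*\otimes\St_r$ containing $Z_r(-\epsilon_2)$. As $V^*\otimes\St_r$ has a simple socle, $\ell_r(X)\leq4w_r-1$ by (4.3). Since $Z/JZ$ is simple, it follows that $\rad^{4w_r+1}Z\subseteq J^2Z$.

Let $L\subseteq X$ be the socle of $Z_r(-\epsilon_2)$. It has the form $L(0,p-2)\otimes L'^{[1]}$ with $L'$ simple. As $V^*\otimes L(0,p-2)=L(0,p-1)\oplus L(1,p-3)$, the module $V^*\otimes L$ is semisimple, and so is its quotient $LU\subseteq\Phi J^2Z$. The submodule of $Z$ corresponding to $L\oplus LU$ therefore lies in $\soc^2Z$, but not in $J^2Z$. Thus $\soc^2Z\ne\rad^{4w_r+1}Z$, and $Z$ is not rigid.

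\end{document}
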